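\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\pr}{pr}

\title{Decay of Normalized Hodge Numbers of Arbitrary \'Etale Covers via Positivity Along the Diagonal}
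\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the normalized Hodge numbers of an arbitrary finite \'etale cover of an arbitrary smooth projective variety. Outside the middle degree, they are at most a constant times an explicit negative power of the least degree of a curve in the cover. For varieties with large fundamental group, this gives polynomial decay in the systole. Under a positivity condition along the diagonal we obtain the optimal exponent, in a form that accounts for the defect of semismallness of any morphism. This contains the estimates of Di Cerbo and Lombardi for the Albanese map, and extends them to maps into nonpositively curved K\"ahler varieties. In the Appendix, we prove a sharp inequality between the irregularity and the Seshadri constant.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

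This paper compares the cohomology of a finite \'etale cover $\varphi\colon Y\to X$ with its degree. Here $X$ is a fixed smooth complex projective variety of dimension $n$. The \emph{normalized Hodge numbers} $h^{p,q}(Y)/\deg\varphi$ are bounded, as one sees by lifting a triangulation of $X$. Since the work of DeGeorge and Wallach \cite{DW} on locally symmetric spaces, it has been known that in many towers they tend to zero when $p+q\neq n$. We are interested in when this happens, and how fast.

For a morphism $f\colon X\to Z$, let $\delta(f)=\dim (X\times_ZX)-n$ be the \emph{defect of semismallness}. Let $\varphi_d\colon X_d\to X$ be the pullback of multiplication by $d$ under the Albanese map $a_X\colon X\to \Alb(X)$. Di Cerbo and Lombardi \cite[Theorem 1.1 and Section 4]{DCL} deduce from the generic vanishing theorem of Popa and Schnell \cite{PS} that
\begin{equation}\label{source}
\frac{h^{p,q}(X_d)}{\deg\varphi_d}\;\le\; B\, d^{-2(|n-p-q|-\delta(a_X))}.
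\end{equation}
They also show that these bounds detect $\delta(a_X)$ if $\dim\Alb(X)>n$. Roy Choudhury and Shuddhodan \cite{RS} recently obtained the same exponent for perverse $\mathbb F_\ell$-sheaves on abelian varieties in any characteristic. If $a_X$ is semismall and $\pi_1(X)$ is residually finite, decay along cofinal towers is proved in \cite{DCL2}, without a rate. All these results need an abelian variety.

Other results need a curvature or linearity hypothesis. The $L^2$-vanishing theorems of Gromov \cite{Gro}, Cao--Xavier \cite{CX} and Jost--Zuo \cite{JZ} give decay through L\"uck's Approximation Theorem \cite{Luck}. In negative curvature there are effective estimates, for example those of Di Cerbo and Stern \cite{DS}. For the work of Deng and Wang on holomorphic forms and linear fundamental groups, see \cite{Deng}.

Our first theorem makes no assumption on $X$ or on the cover. Fix an ample line bundle $H$ on $X$, denote its pullbacks by the same letter, and set
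\[
t(Y)\;=\;\min\{\,H\cdot \Gamma \;|\; \Gamma\subset Y \mbox{ an irreducible curve}\,\}.
\]

\begin{thm}\label{main1}
There is a constant $B=B(X,H)$ such that every finite \'etale cover $\varphi\colon Y\to X$ satisfies
\[
\frac{h^{p,q}(Y)}{\deg\varphi}\;\le\; B\; t(Y)^{-\frac{j}{n+j}},\qquad\mbox{where } j=|n-p-q|.
\]
\end{thm}

Curves of bounded degree are therefore the only obstruction to decay. Recall that $\pi_1(X)$ is \emph{large} if the universal cover of $X$ contains no compact curve. Fix a K\"ahler metric on $X$, and let $\sys(Y)$ be the length of the shortest non-contractible loop in $Y$.

\begin{cor}\label{cor1}
If $\pi_1(X)$ is large, there is a constant $B$ such that every finite \'etale cover $\varphi\colon Y\to X$ satisfies
\[
\frac{h^{p,q}(Y)}{\deg\varphi}\le B\,\sys(Y)^{-\frac{j}{n+j}}\quad\mbox{if } j=|n-p-q|>0,
\]
\[
\Big|\frac{h^{p,q}(Y)}{\deg\varphi}-(-1)^q\chi(\Omega^p_X)\Big|\le B\,\sys(Y)^{-\frac1{n+1}}\quad\mbox{if } p+q=n.
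\]
\end{cor}

The second theorem gives the optimal exponent and allows contracted curves. On a product, $H_1$ and $H_2$ denote the pullbacks of $H$ from the two factors. For an ideal sheaf $\fa$ and a real divisor class $D$, we say that $\fa\langle D\rangle$ is \emph{nef} if $D-E$ is nef on the blow-up of $\fa$, where $E$ is the exceptional divisor.

\begin{thm}\label{main2}
Let $f\colon X\to Z$ be a non-constant morphism to a quasi-projective variety, and let $a>0$. There is a constant $B=B(f,H,a)$ with the following property. Let $Z'\to Z$ be a finite \'etale cover, let $\varphi\colon Y=X\times_ZZ'\to X$ be its pullback, and let $I_Y$ be the ideal of $Y\times_{Z'}Y$ in $Y\times Y$. If $s\ge1$ and
\begin{equation}\label{nefcond}
I_Y\langle aH_1+s^{-1}H_2\rangle\quad\mbox{is nef},
\end{equation}
then
\[
\frac{h^{p,q}(Y)}{\deg\varphi}\;\le\;B\,s^{-(|n-p-q|-\delta(f))}.
\]
\end{thm}

For $f=\mathrm{id}_X$ this concerns all \'etale covers of $X$, and $s$ is a Seshadri constant of the diagonal. We verify \eqref{nefcond} in two situations.

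\begin{cor}\label{cor2}
Keep the notation of Theorem \ref{main2}, and put $j=|n-p-q|$. In (i) and (ii), the constant $B$ is independent of the cover.
\begin{itemize}
\item[(i)] Let $Z$ be an abelian variety with an ample line bundle $L$, and let $\nu\colon Z'\to Z$ be an isogeny. If $\eps$ is the Seshadri constant of $\nu^*L$, then $h^{p,q}(Y)/\deg\varphi\le B\,\eps^{-(j-\delta(f))}$.
\item[(ii)] Let $Z$ be smooth, with a complete K\"ahler metric of nonpositive sectional curvature. If $r$ is the least injectivity radius of $Z'$ at a point over $f(X)$, then $h^{p,q}(Y)/\deg\varphi\le B\,r^{-2(j-\delta(f))}$.
\item[(iii)] For every irregular $X$, the bounds \eqref{source} hold with an integer $N$ in place of $\delta(a_X)$ if and only if $\delta(a_X)\le N$.
\end{itemize}
\end{cor}

For multiplication by $d$, both $\eps$ and $r^2$ are proportional to $d^2$, so each of (i) and (ii) contains \eqref{source}. The exponents are optimal (Example \ref{sharp}). Part (iii) drops the hypothesis $\dim\Alb(X)>n$; it only requires a small adjustment of the argument in \cite{DCL}.

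These results point to the following statement, where $\eps(Y)=\inf_{y\in Y}\eps(H;y)$ is the ordinary Seshadri constant. By \cite{DD}, it is unbounded on the covers of $X$ when the algebraic fundamental group is large.

\begin{conj}\label{conj}
There is a constant $B=B(X,H)$ such that every finite \'etale cover satisfies $h^{p,q}(Y)/\deg\varphi\le B\,\eps(Y)^{-|n-p-q|}$.
\end{conj}

We do not prove this in general. Since $t(Y)\ge\eps(Y)$, Theorem \ref{main1} gives it with exponent $j/(n+j)$ in place of $j$. Theorem \ref{main2} gives the full exponent for a stronger notion of positivity. In the Appendix we prove the conjecture for $p+q\le1$, and hence completely for surfaces, by means of the following inequality.

\begin{thm}\label{main3}
Let $L$ be an ample line bundle on a smooth projective variety $Y$ of dimension $n$, with Seshadri constant $\eps$ at a very general point. Then
\[
h^{1,0}(Y)\;\le\; n\,\frac{L^n}{\eps^n}+\frac{n}{n+1}\,\frac{K_Y\cdot L^{n-1}}{\eps^{n-1}}.
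\]
Equality holds for all curves.
\end{thm}

The proofs of Theorems \ref{main1} and \ref{main2} start from one observation. With respect to the class $H_1+\beta H_2$, the squared Hodge norm of the diagonal of $Y\times Y$ is $\sum_k b_k(Y)\beta^{k-n}$. If this class is sufficiently positive along the diagonal, the same norm can be estimated locally, and is of the order of $\deg\varphi$. In Theorem \ref{main1} such positivity is available only away from a base locus, which we control in Section \ref{secideals}.

Several tools come from elsewhere. We differentiate sections as in Faltings' product theorem \cite{Fal} and in Ein--K\"uchle--Lazarsfeld \cite{EKL}. Deformation to the normal cone is used to encode Seshadri positivity in \cite{RT, WN}. Our treatment of the defect rests on de Cataldo--Migliorini \cite{dCM}. Bounding Seshadri constants by cutting off a logarithmic potential goes back to \cite{Laz96, HT}.

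\section{Hodge Norms}\label{secnorms}

Let $\Omega$ be a K\"ahler class on a compact complex manifold $M$ of dimension $d$. The \emph{Hodge norm} $\|\gamma\|=\|\gamma\|_\Omega$ of $\gamma\in H^*(M,\C)$ is the least $L^2$-norm of a closed form representing $\gamma$, for a K\"ahler metric in $\Omega$. We have $\|\gamma\|^2=\int\gamma\cdot *\bar\gamma$, and Weil's formula expresses $*$ through the Hodge and Lefschetz decompositions. Hence \emph{the norm depends only on the class $\Omega$}, and we are free to choose the metric.

In this section $c$ denotes constants depending only on $d$. We call a real $(1,1)$-class $z$ \emph{dominated} if it contains a smooth semipositive form and $\Omega-z/8$ is K\"ahler. For each such form there is a K\"ahler form in $\Omega$ which is at least one eighth of it.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] If $z$ is dominated, then $\|z\gamma\|\le c\|\gamma\|$.
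\item[(ii)] If $\gamma$ has type $(k,k)$ and $j=d-2k\ge0$, then
\[
(-1)^k\int\gamma\bar\gamma\,\Omega^j\;\ge\;-c\,\|\Omega^{j+1}\gamma\|^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), choose a metric in which $z$ is pointwise bounded. For (ii), write $\gamma=\gamma_0+\gamma'$ with $\gamma_0$ primitive and $\gamma'\in\Omega\cdot H^{2k-2}$. The two terms are orthogonal for the form in question, and $\gamma_0$ contributes nonnegatively by the Hodge--Riemann relations. The Lefschetz decomposition gives $\|\gamma'\|\le c\|\Omega^{j+1}\gamma'\|=c\|\Omega^{j+1}\gamma\|$.
\end{proof}

The next lemma bounds the norm of a class supported on a divisor by an intersection number.

\begin{lem}\label{gysin}
Let $\alpha,\xi$ be dominated classes such that $\alpha-\xi$ is the class of an effective real divisor $F$. Let $\zeta=g\,z_1\wedge\dots\wedge z_e$ be a closed form, where $e<d$, the function $g$ is smooth with $0\le g\le1$, and the $z_i$ are closed semipositive forms in dominated classes. Suppose that $F=G+G'$, with $G,G'$ effective and $G\cap G'\cap\supp\zeta=\emptyset$. Then
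\[
\|G\cdot[\zeta]\|^2\;\le\; c\;G\cdot[\zeta]\cdot\Omega^{d-1-e}.
\]
\end{lem}

\begin{proof}
Choose semipositive forms $\alpha,\xi$, and write $\alpha+dd^c\psi=\xi+[F]$. Let $\chi$ be a smooth convex function, constant on $(-\infty,-1]$ and equal to the identity on $[1,\infty)$. The form
\[
\alpha_r=\alpha+dd^c\chi(\psi+r)=(1-\chi')\alpha+\chi'\xi+\chi''d\psi\wedge d^c\psi
\]
is smooth and semipositive. It equals $\xi$ outside $U_r=\{\psi+r\le1\}$, and $U_r$ shrinks to $F$ as $r\to\infty$. Moreover $\alpha_r-\xi=[F]+dd^cg_r$ with $g_r$ supported in $U_r$.

Take a smooth function $\rho$ equal to $1$ near $G\cap\supp\zeta$ and to $0$ near $G'\cap\supp\zeta$. For large $r$ it takes only the values $0$ and $1$ near $U_r\cap\supp\zeta$. Thus $\gamma_r=\rho\,\zeta\wedge(\alpha_r-\xi)$ is closed and represents $G\cdot[\zeta]$.

By averaging $e+2$ K\"ahler forms, we find a K\"ahler form $\omega_r=\omega'+\epsilon\alpha_r\in\Omega$ which is at least $\epsilon$ times each of $\alpha_r,\xi,z_1,\dots,z_e$. Here $\epsilon=1/(8e+16)$, and $\omega'$ is independent of $r$. Put $\omega_\infty=\omega'+\epsilon\xi$. Pointwise in the metric $\omega_r$ we have $|\gamma_r|^2\le c\rho|\zeta|$ on $U_r$, and $\zeta$ is strongly positive. Therefore $\|G\cdot[\zeta]\|^2$ is at most $c$ times
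\[
\int_{U_r}\rho\,\zeta\wedge\omega_r^{d-e}=\int_{U_r}\rho\,\zeta\wedge\omega_\infty^{d-e}+\epsilon\sum_{i=0}^{d-e-1} G\cdot[\zeta]\cdot\Omega^i\cdot[\omega_\infty]^{d-e-1-i}.
\]
The first term on the right tends to zero. Both $[\omega_\infty]$ and $2\Omega-[\omega_\infty]=\Omega-\epsilon\xi+\epsilon\alpha$ are K\"ahler, which bounds the second term as required.
\end{proof}

The remaining two lemmas are needed only in Section \ref{secdefect}.

\begin{lem}\label{semicont}
Let $\sX$ be a projective manifold with a K\"ahler class $\Omega$ and a flat morphism to $\PP^1$. Suppose that $\sX_0=\sum m_iP_i$ has simple normal crossing support. Then every $\gamma\in H^*(\sX,\C)$ satisfies
\[
\limsup_{z\to0}\|\gamma|_{\sX_z}\|_\Omega^2\;\le\;\sum m_i\|\gamma|_{P_i}\|^2_\Omega.
\]
\end{lem}

\begin{proof}
Fix a K\"ahler form in $\Omega$, and represent $\gamma$ by a closed form. Away from the crossings, the fibers $\sX_z$ converge smoothly to the $P_i$ with multiplicity $m_i$, and their total volume is constant. Since the form is bounded, its squared $L^2$-norm on $\sX_z$ converges to $\sum m_i\int_{P_i}|\gamma|_{P_i}|^2$.

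Choose $\beta_i$ so that $\gamma|_{P_i}+d\beta_i$ is harmonic. The other components meet $P_i$ in real codimension two. So there are logarithmic cut-off functions $\rho_i$ on $P_i$, vanishing near those components, with $1-\rho_i$ and $d\rho_i$ arbitrarily small in $L^2$. Extend $\rho_i\beta_i$ to a form on $\sX$ vanishing near the other components, and add the differentials of these extensions to $\gamma$. The new representative is arbitrarily close in $L^2$ to the harmonic one on every $P_i$.
\end{proof}

\begin{lem}\label{collapse}
Let $\pi\colon P\to Q$ be a morphism of projective varieties with $P$ smooth. Let $u$ be the pullback of an ample class, and let $\theta$ be ample on $P$. If $\gamma$ comes from the cohomology of ${}^p\tau_{\le\delta}R\pi_*\C[\dim P]$, then $\|\gamma\|^2_{u+\eta\theta}=O(\eta^{-\delta})$ for $0<\eta\le1$.
\end{lem}

\begin{proof}
We use the following facts from \cite[\S2.1]{dCM} about the perverse filtration $\mathcal P_\bullet$ of $H^*(P)$. It consists of Hodge substructures. The class $u$ preserves it, and $\theta$ raises it by at most two. On the graded space, $\theta$ satisfies hard Lefschetz for the perverse degree, and $u$ satisfies hard Lefschetz within each perverse degree. Also, $\mathcal P_b$ and $\mathcal P_{b'}$ are orthogonal under the Poincar\'e pairing if $b+b'<0$, by Verdier duality.

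Split the filtration by real Hodge substructures, and let $D_\eta$ act by $\eta^{-b/2}$ on the summand of index $b$. As $\eta\to0$, the operator $D_\eta(u+\eta\theta)D_\eta^{-1}$ tends to $\mathrm{gr}\,u+\mathrm{gr}\,\theta$. This limit satisfies hard Lefschetz, since it comes from the diagonal of two commuting $\mathfrak{sl}_2$-actions. Hence the conjugated Lefschetz decompositions converge, and so do the operators $D_\eta*_\eta D_\eta^{-1}$. By orthogonality, the pairings $\int D_\eta^{-1}(\cdot)\,D_\eta^{-1}(\cdot)$ stay bounded. So $\|\gamma\|^2_{u+\eta\theta}=O(|D_\eta\gamma|^2)=O(\eta^{-\delta})$, where $|\cdot|$ is any fixed norm.
\end{proof}

\section{Base Ideals Along the Diagonal}\label{secideals}

In this section and the next, $Y\to X$ is a connected finite \'etale cover. Passing to a multiple of $H$, we assume that $H$ is very ample on $X$ and that $T_X\otimes H$ is globally generated. We write $t=t(Y)$, and we let $v$ be the number $H^n$ computed on $Y$. Since $|H|$ is free on $Y$, every subvariety of positive dimension has degree at least $t$. In particular $v\ge t$.

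\subsection{Volume Loss and Differentiation}

Fix an integer $m>0$. Let $A$ be an ample $\Q$-divisor on a smooth projective variety of dimension $d$, and let $\fa\ne0$ be an ideal such that $\fa(mA)$ is globally generated. On a resolution, $\fa$ becomes $\sO(-mF)$ with $A-F$ nef. We define the \emph{loss}
\begin{equation}\label{loss}
\ell_A(\fa)\;=\;A^d-(A-F)^d\;=\;\sum_{i=0}^{d-1}F\cdot A^i\cdot(A-F)^{d-1-i}.
\end{equation}
Every term of the sum is nonnegative. The loss has three properties.
\begin{itemize}
\item[(L1)] If $\fa\subset\fa'$ and $\fa'(mA)$ is also globally generated, then $\ell_A(\fa')\le\ell_A(\fa)$. Indeed, the two nef classes differ by an effective divisor.
\item[(L2)] For $\lambda\ge1$ we have $\ell_{\lambda A}(\fa)\le c_d(\lambda)\ell_A(\fa)$, where $c_d(\lambda)\to1$ as $\lambda\to1$. This follows by substituting $\lambda A-F=(\lambda-1)A+(A-F)$ in \eqref{loss}.
\item[(L3)] If $V$ runs through the components of the zero set $\Zer(\fa)$, and $e_V$ denotes Samuel multiplicity, then
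\[
\sum_V m^{-\codim V}e_V(\fa)\,(A^{\dim V}\cdot V)\;\le\;\ell_A(\fa).
\]
Indeed, the summand is the contribution to the term $i=\dim V$ of the components of $F$ with image $V$ \cite[\S4.3]{Ful}.
\end{itemize}

Now let $Y_1$ be either $Y$ or a point, and let $\fa$ be an ideal on $Y_1\times Y$. We denote by $D^{p,q}\fa$ the ideal generated by derivatives of local sections of $\fa$, of order at most $p$ in the first variable and at most $q$ in the second. If $\fa(lH_1+l'H_2)$ is globally generated, so is
\[
(D^{p,q}\fa)\big((l+2p)H_1+(l'+2q)H_2\big).
\]
To see this, let $\sigma\in H^0(H)$ and $\partial\in H^0(T_Y\otimes H)$. Then $s\mapsto\sigma^{l+1}\partial(s/\sigma^l)$ is a differential operator $H^l\to H^{l+2}$ with symbol $\sigma\partial$, and these symbols generate $T_Y\otimes H^2$.

The next lemma is a form of the multiplicity estimate in \cite{Fal}. For a subvariety $V\subset Y_1\times Y$, put $c_2=\codim\pr_2(V)$ and $c_1=\codim V-c_2$.

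\begin{lem}\label{gap}
Let $d=\dim(Y_1\times Y)$ and $\fa_i=D^{ip,iq}\fa$. Suppose that $\fa_i(mA)$ is globally generated for $0\le i\le d$. Then $\Zer(\fa_d)$ is covered by finitely many subvarieties $V$ such that
\[
\sum_V(p/m)^{c_1}(q/m)^{c_2}\,(A^{\dim V}\cdot V)\;\le\; d\,\ell_A(\fa).
\]
\end{lem}

\begin{proof}
A point of $\Zer(\fa_d)$ lies on a chain $V_0\supset\dots\supset V_d$, with $V_i$ a component of $\Zer(\fa_i)$. As $\dim V_0<d$, we have $V_i=V_{i+1}=:V$ for some $i<d$. By generic smoothness of $V\to\pr_2(V)$, a general point of $V$ has a transversal slice which is a product of germs of dimensions $c_1$ and $c_2$ in the two factors. Since $D^{p,q}\fa_i$ vanishes on $V$, the restriction of $\fa_i$ to this slice lies in $\mathfrak m_1^p+\mathfrak m_2^q$. Here $\mathfrak m_1,\mathfrak m_2$ are the maximal ideals of the two germs. So $e_V(\fa_i)\ge p^{c_1}q^{c_2}$. Now apply (L3) and (L1) for each $i<d$.
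\end{proof}

\subsection{An Ideal with Small Residual Zero Set}

Let $\Delta\subset Y\times Y$ be the diagonal. We write $\fa_x$ for the restriction of an ideal $\fa$ to $\{x\}\times Y$. The degree of a closed algebraic set is the sum of the degrees of its components.

\begin{prop}\label{ideal}
For every $\mu>0$ there are constants $a,C\ge1$, depending only on $X,H,\mu$, with the following property. Let $\beta\in(0,1]$ be rational with $\beta^nt\ge C$, and put $A=aH_1+\beta H_2$. Then there are an integer $m$ and an ideal $\fa$ on $Y\times Y$, with $\fa(2mA)$ globally generated, such that:
\begin{itemize}
\item[(i)] $\ell_{3A}(\fa)\le Cv$;
\item[(ii)] for general $x$, the set $\Zer(\fa_x)$ is finite, $e_x(\fa_x)\ge(m/2)^n$, and $\sum_{y\ne x}e_y(\fa_x)\le\mu m^n$;
\item[(iii)] $\Zer(\fa)\subset\Delta\cup\Theta\cup(\Sigma\times Y)\cup(Y\times\Sigma)$, where $\Theta$ and $\Sigma$ are closed, $\dim\Theta\le n-1$, and $\deg\Sigma\le Cv/(\beta^nt)$.
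\end{itemize}
\end{prop}

\begin{proof}
We choose a small rational $\eta>0$ and a large integer $a$ in Step 2. The integer $m$ will be large and divisible, and may depend on $Y$ and $\beta$.

\smallskip\noindent\emph{Step 1: the base ideal.}
Let $\fb$ be the base ideal of $H^0(I_\Delta^m(mA))$. General sections of $T_Y\otimes H$ give an injection $\Omega_Y\hookrightarrow H^{\oplus n}$. So vanishing to order $m$ along $\Delta$ imposes at most
\[
\sum_{i<m}h^0\big(S^i\Omega_Y\otimes H^{(a+\beta)m}\big)\;\le\;\binom{m+n-1}{n}h^0(H^{(a+2)m})
\]
conditions. On the blow-up of $\Delta$, the class $A-E$ therefore has volume at least $A^{2n}-\binom{2n}{n}(a+2)^nv$. This is positive for large $C$, because $A^{2n}=\binom{2n}na^n\beta^nv^2$ and $v\ge t$. Moving self-intersection numbers converge to the volume \cite[Theorem 11.4.11]{Laz}. Hence, for large $m$,
\begin{equation}\label{totloss}
\ell_A(\fb)\;\le\;\binom{2n}{n}(a+3)^nv.
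\end{equation}

Let $\fb$ become $\sO(-mF)$ on a resolution, and let $W$ be a general fiber of the first projection. The direct image of $\sO(lm(\beta H_2-F))$ on the first factor is a subsheaf of a trivial bundle. It therefore embeds in a trivial bundle of its own rank. This gives
\[
h^0(lm(A-F))\le h^0(Y,H^{alm})\cdot h^0(W,lm(A-F)).
\]
Letting $l\to\infty$, we get $(A-F)^{2n}\le\binom{2n}na^nv\,\big((A-F)^n\cdot W\big)$. Together with \eqref{totloss}, this shows that for general $x$,
\begin{equation}\label{fibloss}
\ell_{\beta H}(\fb_x)\;\le\;(1+3/a)^n.
\end{equation}

\smallskip\noindent\emph{Step 2: derivatives in the second variable.}
Put $\fc=D^{0,\eta\beta m}\fb$. Apply Lemma \ref{gap} to $\fb_x$, with $q=\eta\beta m/n$ and the class $(1+2\eta)\beta H$. A subvariety $V$ of positive dimension would contribute at least $(\eta/n)^n\beta^nt$ to the sum. By \eqref{fibloss} and (L2), this is impossible once $C$ is large in terms of $\eta$. So $\Zer(\fc_x)$ is finite, and (L1)--(L3) give
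\[
\sum_ye_y(\fc_x)\;\le\; c_n(1+2\eta)\,(1+3/a)^n\,m^n.
\]
Since $\fc\subset I_\Delta^{(1-\eta)m}$, the point $x$ contributes at least $(1-\eta)^nm^n$. We now fix $\eta<1/4$ and $a$, depending only on $n$ and $\mu$, so that
\begin{equation}\label{excess}
\sum_{y\ne x}e_y(\fc_x)\;<\;\min(\mu,8^{-n})\,m^n.
\end{equation}

\smallskip\noindent\emph{Step 3: derivatives in the first variable.}
Put $\fa=D^{m/8,0}\fc$. Then $\fa(2mA)$ is globally generated, and $\fb\subset\fc\subset\fa\subset I_\Delta^{m/2}$. Part (i) follows from \eqref{totloss}, (L1) and (L2). Part (ii) follows from \eqref{excess}.

Suppose that $\Zer(\fa)$ contains an $n$-dimensional subvariety $V\ne\Delta$ dominating both factors. At a general point $(x,y)\in V$, the second projection is \'etale on $V$, so the directions of the first factor are transversal to $V$. As $D^{m/8,0}\fc$ vanishes on $V$, the ideal $\fc$ vanishes to order at least $m/8$ along $V$. Then $e_y(\fc_x)\ge(m/8)^n$, contradicting \eqref{excess}.

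Apply Lemma \ref{gap} to $\fb$, with $p=m/(16n)$, $q=\eta\beta m/(2n)$ and the class $2A$. This covers $\Zer(\fa)$ by subvarieties $V$ with
\begin{equation}\label{degV}
\sum_V\beta^{c_2}(A^{\dim V}\cdot V)\;\le\; Cv.
\end{equation}
Let $\Theta$ be the union of the components of $\Zer(\fa)$ of dimension less than $n$. Any other component, except $\Delta$, lies in some $V$ from \eqref{degV}. By the previous paragraph, one of the projections $\pr_i|_V$ has general fiber of dimension $e>0$. This fiber has degree at least $t$. If $i=2$, then
\[
A^{\dim V}\cdot V\ge\beta^{n-c_2}\,t\deg\pr_2(V).
\]
If $i=1$, then $A^{\dim V}\cdot V\ge\beta^{e}\,t\deg\pr_1(V)$, and $e\le n-c_2$. In both cases $V$ contributes at least $\beta^nt\deg\pr_i(V)$ to \eqref{degV}. The union $\Sigma$ of these images satisfies (iii).
\end{proof}

\section{Normalized Hodge Numbers and Degrees of Curves}\label{seccurves}

We first show that the set $\Sigma$ affects little of the cohomology of $Y$. Fix a K\"ahler form on $X$ in the class $H$, and a small radius $\rho>0$. By Lelong's inequality, a subvariety of $Y$ has volume bounded below in the $\rho$-ball about any of its points, uniformly in $Y$.

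\begin{lem}\label{rank}
For a closed algebraic set $\Sigma\subset Y$, the map $H^k(Y)\to H^k(\Sigma)$ has rank at most $C(X,H)\deg\Sigma$.
\end{lem}

\begin{proof}
By the volume bound, a maximal $2\rho$-separated subset of $\Sigma$ has $O(\deg\Sigma)$ points. So $\Sigma$ lies in a subcomplex with $O(\deg\Sigma)$ simplices of the lift of a fixed triangulation of $X$. The restriction map factors through the cohomology of this subcomplex.
\end{proof}

The remaining cohomology is controlled by the Hodge--Riemann relations.

\begin{prop}\label{key}
Apply Proposition \ref{ideal} with $\mu$ sufficiently small in terms of $n$. Let $p+q=k$ with $1\le k\le n-1$, and put $j=n-k$. Let $U\subset H^{p,q}(Y)$ be the space of $H$-primitive classes that restrict to zero on $\Sigma$. Then
\[
\dim U\;\le\; C(X,H)\,\beta^{j}\,v.
\]
\end{prop}

\begin{proof}
Below, $c$ denotes constants depending only on $n$. The constants $C$, and those implied by $O(\cdot)$, may also depend on $X,H,\mu$.

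\smallskip\noindent\emph{Step 1: the model.}
Take a log resolution of $\fa$ which is an isomorphism outside $\Zer(\fa)$, and write $\fa\,\sO=\sO(-mF)$. Add to $F$ a very small multiple of an effective exceptional divisor whose negative is relatively ample. This changes the intersection numbers below by arbitrarily little. Put
\[
\alpha=3A,\qquad\xi=\alpha-F.
\]
Since $2A-F$ was nef before the perturbation, $\xi-A/2$ is ample.

Let $S\subset Y$ be the intersection of $j$ general members of $|H|$. It is smooth and connected of dimension $k$. Let $M$ be the preimage of $S\times Y$ in the resolution. It is smooth of dimension $n+k$, and $\Theta\cap(S\times Y)$ has dimension at most $k-1$. We restrict all classes to $M$. For a constant $T\ge1$ to be chosen, put
\[
h=TH_1,\qquad\Omega=h+\xi,\qquad\tau=\int_Sh^k=T^kv.
\]
Then $\Omega$ is K\"ahler, the classes $h,\alpha,\xi$ are dominated, and $h^{k+1}=0$.

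Write $F=F_\Delta+F'$, where $F_\Delta$ consists of the components whose image is the diagonal $\Delta_S\subset S\times Y$. Let $W$ be a general fiber of $M\to S$. By Proposition \ref{ideal}(ii), the divisor $F|_W$ is contracted to points. Hence $\alpha$ is trivial on it, and $F_\Delta$ and $F'$ are disjoint over a dense Zariski open set $S^\circ\subset S$. The same statement gives
\[
e_\Delta:=F_\Delta\cdot\xi^{n-1}\cdot W\ge2^{-n-1},\qquad 0\le e':=F'\cdot\xi^{n-1}\cdot W\le2\mu.
\]
Put $e=e_\Delta+e'$. For a monomial $\mathsf m$ of degree $n+k-1$ in $h,\alpha,\xi$, we claim that
\begin{equation}\label{monomials}
F\cdot\mathsf m=\tau e\quad\mbox{if }\mathsf m=h^k\xi^{n-1},\qquad F\cdot\mathsf m=O(\tau/T)\quad\mbox{otherwise}.
\end{equation}
If $h^k$ divides $\mathsf m$, this is a computation on $W$. Otherwise, use that $\alpha-H_1$ is nef to replace every $H_1$ by $\alpha$, including the $j$ factors that cut out $M$. This bounds $F\cdot\mathsf m$ by $T^{k-1}$ times a term of \eqref{loss}, and Proposition \ref{ideal}(i) applies.

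\smallskip\noindent\emph{Step 2: a K\"unneth class.}
Let $u_1,\dots,u_b$ be a basis of $U$, orthonormal for the Hodge--Riemann form. This form is a constant of modulus one times $\int_Yu\bar u'H^j$. Consider the $(k,k)$-class
\[
\kappa=\sum_i\pr_1^*u_i\cdot\pr_2^*\bar u_i
\]
on $S\times Y$, and its pullback to $M$. By primitivity, $H_2^{j+1}\kappa=0$. Also $H_1\kappa=0$. Indeed, the Gysin map $H^{k+2}(S)\to H^{k+2+2j}(Y)$ is injective by the Lefschetz theorem, and it sends $Hu_i|_S$ to $H^{j+1}u_i=0$. Orthonormality gives
\[
\Big|\int\kappa\bar\kappa H_2^j\Big|=b,\qquad\kappa|_{\Delta_S}=\lambda h^k\quad\mbox{with }|\lambda|=b/\tau.
\]
The image of a component of $F'$ either has dimension at most $k-1$, or lies in $\Sigma\times Y$ or $Y\times\Sigma$. In each case $\kappa$ restricts to zero on that component. Therefore
\begin{equation}\label{Fkappa}
F\kappa=\lambda\,h^kF_\Delta.
\end{equation}

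\smallskip\noindent\emph{Step 3: a correction term.}
Write $H^*(\PP^k\times\PP^n,\mathbb R)=\mathbb R[x,y]/(x^{k+1},y^{n+1})$. The classes of degree $2k$ which are primitive for $x+y$ form a line. Let $w=\sum_{i=0}^kw_ix^{k-i}y^i$ span it. If $w=yw'$, then $(x+y)^{j+1}w'=0$ on $\PP^k\times\PP^{n-1}$, so $w'=0$ by hard Lefschetz. We may therefore take $w_0=1$. Primitivity and the Hodge--Riemann relations say that
\begin{equation}\label{w}
(x+y)^{j+1}w\equiv\sigma y^{n+1}\pmod{x^{k+1}},\qquad Q:=(-1)^k\int w^2(x+y)^j>0,
\end{equation}
for some real number $\sigma$. On $M$, define
\[
z=w(h,\xi)-w(h,\alpha),\qquad\gamma=\kappa+\lambda z.
\]
We have $z=-F\,g(h,\alpha,\xi)$, where $g$ is a polynomial with $g(x,0,y)=(w-x^k)/y$. We will apply Lemma \ref{basic}(ii) to $\gamma$.

\smallskip\noindent\emph{Step 4: the quadratic form.}
By \eqref{Fkappa} and $h\bar\kappa=0$, we have $F\kappa\bar\kappa=0$. Hence
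\[
\Big|\int\kappa\bar\kappa\,\Omega^j\Big|=\Big|\int\kappa\bar\kappa(h+\alpha)^j\Big|=(3\beta)^jb.
\]
By \eqref{Fkappa} again, $\int\kappa z\,\Omega^j=-\lambda\tau w_ke_\Delta$. The coefficient of $x^ky^n$ in $(w-x^k)^2(x+y)^j$ is $(-1)^kQ-2w_k$. So \eqref{monomials} gives
\[
\int z^2\Omega^j=-\tau e\big((-1)^kQ-2w_k\big)+O(\tau/T).
\]
In the sum of these contributions, the terms $w_ke_\Delta$ cancel. We obtain
\begin{equation}\label{quad}
(-1)^k\int\gamma\bar\gamma\,\Omega^j\;\le\;(3\beta)^jb-|\lambda|^2\tau\,\big(Qe-ce'-C/T\big).
\end{equation}

\smallskip\noindent\emph{Step 5: the failure of primitivity.}
Write $(h+\xi)^{j+1}-(h+\alpha)^{j+1}=-F\Psi$, with $\Psi$ a polynomial in $h,\alpha,\xi$. Since $(h+\alpha)^{j+1}\kappa=0$, equations \eqref{Fkappa} and \eqref{w} give
\begin{align*}
\Omega^{j+1}\kappa&=-\lambda F\Psi h^k+\lambda\Psi h^kF',\\
\Omega^{j+1}z&=\sigma(\xi^{n+1}-\alpha^{n+1})+F\Psi\,w(h,\alpha).
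\end{align*}
Thus $\Omega^{j+1}\gamma$ equals $\lambda$ times
\[
\sigma(\xi^{n+1}-\alpha^{n+1})+F\Psi\big(w(h,\alpha)-h^k\big)+\Psi h^kF'.
\]
The first two terms are universal linear combinations of classes $F\mathsf m'$. Here $\mathsf m'$ is a monomial of degree $n$ which either does not involve $h$ or is divisible by $\alpha$. In both cases $h^k\xi^{n-1}$ does not occur in $\mathsf m'\Omega^{k-1}$. Lemma \ref{gysin} and \eqref{monomials} therefore give $\|F\mathsf m'\|^2=O(\tau/T)$.

For the last term, represent $h$ by a K\"ahler form on $S$. Choose a smooth function $0\le g_0\le1$ with compact support in $S^\circ$ and $\int_Sg_0h^k\ge\tau/2$. Lemma \ref{gysin}, with $\zeta=g_0h^k$ and $G=F'$, gives $\|h^kF'\|^2\le c\tau e'$. By Lemma \ref{basic}(i), multiplication by $\Psi$ has norm at most $c$. Altogether,
\begin{equation}\label{nonprim}
\|\Omega^{j+1}\gamma\|^2\;\le\;|\lambda|^2\tau\,(ce'+C/T).
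\end{equation}

\smallskip\noindent\emph{Step 6: conclusion.}
Lemma \ref{basic}(ii), \eqref{quad} and \eqref{nonprim} yield
\[
(3\beta)^jb\;\ge\;\frac{b^2}{T^kv}\,\big(2^{-n-1}Q-c\mu-C/T\big).
\]
The constants $Q$ and $c$ do not depend on $\mu$. So we may first choose $\mu$ in terms of $n$, and then $T$ in terms of $X$ and $H$, so that the last factor is at least $2^{-n-2}Q$. This gives $b\le C\beta^jv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $Y$ is connected. By Serre duality, we may assume that $k=p+q\le n$. The case $k=n$ and the case of bounded $t$ follow from the trivial bound $b_k(Y)=O(v)$. For $k=0$ we have $1\le v/t$.

Let $1\le k\le n-1$ and $j=n-k$. Choose a rational $\beta\le1$ within a factor of two of $t^{-1/(n+j)}$. For large $t$, the hypothesis $\beta^nt\ge C$ of Proposition \ref{ideal} holds. Lemma \ref{rank} and Proposition \ref{key} bound the dimension of the primitive part of $H^{p,q}(Y)$ by
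\[
Cv\Big(\beta^j+\frac1{\beta^nt}\Big)\;\le\; C'\,v\,t^{-\frac j{n+j}}.
\]
The exponent $j/(n+j)$ increases with $j$, so the Lefschetz decomposition gives the same bound for $h^{p,q}(Y)$. Finally, $v$ is a fixed multiple of $\deg\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A ball of radius less than $\sys(Y)/2$ lifts to the universal cover, so it contains no compact curve. An irreducible curve in $Y$ is connected and has diameter at least $\sys(Y)/2$. It therefore contains at least a fixed multiple of $\sys(Y)$ points that are $2\rho$-separated. By Lelong's inequality, $t(Y)$ is at least a fixed multiple of $\sys(Y)$. The first estimate now follows from Theorem \ref{main1}. The second follows from the first and from $\chi(\Omega_Y^p)=\deg\varphi\cdot\chi(\Omega^p_X)$.
\end{proof}

\section{Optimal Rates and the Defect of Semismallness}\label{secdefect}

Nefness of $\fa\langle D\rangle$ is preserved by pullback, and by adding a nef class to $D$. If $\fa\langle D\rangle$ and $\fb\langle D\rangle$ are nef, so is $(\fa+\fb)\langle D\rangle$. Indeed, on a common resolution the invertible ideal generated by $\fa+\fb$ is a quotient of the direct sum of the other two.

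\begin{proof}[Proof of Theorem \ref{main2}]
Replace $Z$ by $f(X)$. Put $\delta=\delta(f)$, $N=\deg\varphi$ and $\eta=1/s$. We construct a degeneration and a cohomology class once and for all on $X$, and then lift them to $Y$.

\smallskip\noindent\emph{Step 1: the degeneration.}
Let $G_f\subset X\times Z$ be the graph of $f$, and let $z$ be the coordinate on $\PP^1$. Let $\sB$ be the blow-up of $X\times Z\times\PP^1$ along $G_f\times\{0\}$, with exceptional divisor $B_0$. The class $-B_0|_{B_0}$ is ample relative to $G_f\simeq X$. After increasing $a$, we may assume that $aH_1-B_0$ is ample on $B_0$.

Put $R=X\times_ZX$. Let $\sX\to X\times X\times\PP^1$ be a log resolution of the ideal $(I_R,z)$ of $R\times\{0\}$. We take it to be an isomorphism outside $R\times\{0\}$, and we require the fiber $\sX_0$ to have simple normal crossing support. There is an induced morphism $\pi\colon\sX\to\sB$, and we set $\sE=\pi^*B_0$. Write
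\[
\sX_0=P_0+\sum_{i\ge1}m_iP_i,
\]
where $P_0$ is the strict transform of $X\times X\times\{0\}$. For $i\ge1$, the component $P_i$ maps into $B_0$.

Let $\widehat G\subset\sB$ be the strict transform of $G_f\times\PP^1$. It lies in the open set where $z$ generates the ideal of $B_0$. The generic point of $P_0$ maps outside this open set. Hence $K=\pi^{-1}(\widehat G)$ is disjoint from $P_0$.

\smallskip\noindent\emph{Step 2: the class.}
By the Decomposition Theorem \cite{BBD, dCM}, $R\pi_*\Q[2n+1]$ is a direct sum of shifted simple perverse sheaves. Write it as $\sK'\oplus\sK''$, where $\sK''$ collects the summands supported over $z=0$. Over $z\neq0$ we have $\pi=\mathrm{id}\times f\times\mathrm{id}$, and $Rf_*\Q[n]$ lies in perverse degrees $[-\delta,\delta]$. Thus $\sK'$ is a sum of intermediate extensions from $\{z\neq0\}$, placed in perverse degrees at most $\delta$. An intermediate extension restricts to ${}^pD^{\le-1}$ on the boundary, and restriction to a closed subset is right exact. Therefore
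\begin{equation}\label{perv}
\sK'|_{B_0}[-1]\in{}^pD^{\le\delta}(B_0).
\end{equation}

The closure of $\Delta_X\times(\PP^1\setminus\{0\})$ defines a class in
\[
H^{2n}_K(\sX)=H^{-1}_{\widehat G}(\sB,\sK')\oplus H^{-1}_{\widehat G}(\sB,\sK'').
\]
Let $\gamma$ be its first component. On a fiber over $z\ne0$, it restricts to the class of $\Delta_X$ in $H^{2n}_R(X\times X)$. It restricts to zero on $P_0$. For $i\ge1$, the class $\gamma|_{P_i}$ is in the image of the map on cohomology induced by
\[
\sK'|_{B_0}[-1]\longrightarrow R(\pi|_{P_i})_*\Q[2n].
\]
By \eqref{perv}, this map factors through ${}^p\tau_{\le\delta}$. So Lemma \ref{collapse} applies to $\gamma|_{P_i}$.

\smallskip\noindent\emph{Step 3: lifting to $Y$.}
The scheme $R_Y=Y\times_{Z'}Y$ is open and closed in the preimage of $R$ in $Y\times Y$, and it is \'etale of degree $N$ over $R$. Let $R'$ be the rest of this preimage. Pull back $\sX$ to $Y\times Y\times\PP^1$, and keep only the modifications over $R_Y\times\{0\}$. Call the result $\sX_Y$. It is \'etale over $\sX$ in a neighborhood of the part lying over $R_Y\times\PP^1$. A subscript $Y$ will denote the lift of an object to this neighborhood.

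Since $K$ lies over $R\times\PP^1$, excision turns $\gamma$ into a class $\gamma_Y\in H^{2n}(\sX_Y)$. It restricts to $[\Delta_Y]$ on the fibers over $z\ne0$, and to zero on the strict transform of $Y\times Y\times\{0\}$. On the degree $N$ \'etale cover $P_{i,Y}$ of $P_i$, it restricts to the pullback of $\gamma|_{P_i}$.

Let $\mathsf f$ be the class of a fiber over $\PP^1$, and put $D=H_1+H_2+\mathsf f$. Choose an effective exceptional divisor $G$ on $\sX$ and an integer $l$ such that $lD-G$ is ample. Then $lD-G_Y$ is nef on $\sX_Y$. Indeed, a curve lying over $R'\times\{0\}$ misses $G_Y$. For any other curve, pass to its strict transform in the full pullback of $\sX$. There the pullback of $lD-G$ is ample, and the omitted part of $G$ has nonnegative degree on the curve. As $-G_Y$ is also relatively ample, the class $(l+1)D-G_Y$ is ample.

By \eqref{nefcond} and the remark on sums of ideals, $aH_1+\eta H_2+\mathsf f-\sE_Y$ is nef. Hence
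\[
\Omega=(aH_1+\eta H_2+\mathsf f-\sE_Y)+\eta\big((l+1)D-G_Y\big)
\]
is ample on $\sX_Y$. On $P_{i,Y}$ it is the pullback of $u+\eta\theta$. Here $u=aH_1-\sE$ comes from an ample class on $B_0$, and $\theta=H_2+(l+1)D-G$ is ample on $P_i$. Neither $u$ nor $\theta$ depends on $Y$ or $\eta$.

\smallskip\noindent\emph{Step 4: the norm of the diagonal.}
Lemmas \ref{semicont} and \ref{collapse} give
\begin{equation}\label{upper}
\|[\Delta_Y]\|^2_\Omega\;\le\; N\sum_{i\ge1}m_i\|\gamma|_{P_i}\|^2_{u+\eta\theta}\;\le\; C\,N\,\eta^{-\delta},
\end{equation}
with $C$ independent of $Y$ and $\eta$. On $Y\times Y$ we have $\Omega=a_1H_1+a_2H_2$, where $a_1=a+(l+1)\eta$ and $a_2=(l+2)\eta$.

Let $\{e_i\}$ be a real homogeneous basis of $H^*(Y)$, orthonormal for $H$. Then $[\Delta_Y]=\sum\pm e_i\otimes*e_i$. Multiplying a K\"ahler class by $\lambda$ multiplies the squared norm on $H^k(Y)$ by $\lambda^{n-k}$. Therefore
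\[
\|[\Delta_Y]\|_\Omega^2=\sum_kb_k(Y)\,(a_1/a_2)^{n-k}.
\]
Comparing with \eqref{upper}, we find $b_k(Y)\le BN\eta^{n-k-\delta}$ for $k\le n$. Poincar\'e duality gives the remaining degrees.
\end{proof}

\section{Applications to Isogenies and Nonpositive Curvature}

\begin{proof}[Proof of Corollary \ref{cor2}]
In (i) and (ii), the numbers $\eps$ and $r$ are bounded below independently of the cover. When they are also bounded above, the estimates follow from $b_k(Y)=O(\deg\varphi)$. So we may assume that they are large.

(i) Put $L'=\nu^*L$, and let $m_\pm\colon Z'\times Z'\to Z'$ be the sum and difference maps. The ideal of the diagonal is the pullback under $m_-$ of the ideal of the origin. So it becomes nef after twisting by $m_-^*L'/\eps$. We have $m_+^*L'+m_-^*L'\equiv2(L'_1+L'_2)$, and $CH-f^*L$ is nef for some $C$. Pulling back to $Y\times Y$ gives \eqref{nefcond} with $a=1$ and $s=\eps/(2C)$.

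(ii) Let $\varrho$ be the squared distance function on the square of the universal cover of $Z$. For a tangent vector $\xi=(\xi_1,\xi_2)$ to this square, put $\zeta=\xi_2-P\xi_1$, where $P$ is parallel transport along the connecting geodesic. The variation formulas and the curvature hypothesis give
\[
\mathrm{Hess}\,\varrho(\xi,\xi)\ge2|\zeta|^2,\qquad d\varrho(\xi)=2\sqrt\varrho\,\langle\zeta,e\rangle,
\]
where $e$ is the unit tangent vector of the geodesic. Up to a universal factor, the Levi form of a function is $\mathcal L(\xi)=\mathrm{Hess}(\xi,\xi)+\mathrm{Hess}(J\xi,J\xi)$. Since $P$ commutes with $J$, we get
\[
\mathcal L\varrho\ge4|\zeta|^2,\qquad d\varrho(\xi)^2+d\varrho(J\xi)^2\le4\varrho|\zeta|^2.
\]
In particular, $\log\varrho$ is plurisubharmonic.

Let $\chi(x)=x-e^x/r^2$ for $x\le\log r^2$, and extend $\chi$ by a constant. It is of class $C^{1,1}$, with $\chi'\ge0$ and $\chi''\ge-e^x/r^2$. Thus
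\[
\mathcal L\,\chi(\log\varrho)\;\ge\;-4|\zeta|^2/r^2\;\ge\;-8|\xi|^2/r^2.
\]
Define $\psi$ on $Y\times Y$ by applying $\chi\circ\log$ to the squared distance between the images in $Z'$. Where this distance is less than $r$, it locally agrees with the distance in the universal cover. So $dd^c\psi\ge-Cr^{-2}(\omega_1+\omega_2)$, for a fixed K\"ahler form $\omega\in H$ on $X$.

Locally, $\psi$ differs by a bounded function from $\log\sum|g_i|^2$, where the $g_i$ generate $I_Y$. On a resolution of $I_Y$, the class $Cr^{-2}(H_1+H_2)-E$ therefore contains a positive current with locally bounded potentials. Such a class is nef. This gives \eqref{nefcond} with $a=1$ and $s=r^2/C$.

(iii) One direction is \eqref{source}. For the other, consider the loci
\[
V^q(\Omega_X^p)=\{\alpha\in\mathrm{Pic}^0(X)\;|\;H^q(\Omega_X^p\otimes\alpha)\ne0\}.
\]
By \cite[Theorem 3.2]{PS}, one of them has codimension exactly $|n-p-q|-\delta(a_X)$. Its components are torsion translates of subtori (see \cite[Section 4]{DCL}). A component of maximal dimension $e$ contains $d^{2e}$ points of $d$-torsion for all sufficiently divisible $d$. This is true also when $e=0$. Since $h^{p,q}(X_d)$ is the sum of $h^q(\Omega_X^p\otimes\alpha)$ over the $d$-torsion points $\alpha$, for these $d$ we have
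\[
h^{p,q}(X_d)/\deg\varphi_d\;\ge\; d^{-2(|n-p-q|-\delta(a_X))}.
\]
Hence $N\ge\delta(a_X)$.
\end{proof}

\begin{ex}\label{sharp}
The last inequality shows that the exponents in Theorem \ref{main2} and Corollary \ref{cor2} are attained, for some $(p,q)$, by the Albanese map of every irregular variety.

To attain a prescribed bidegree, let $\Gamma$ be a hyperbolic curve and $E$ an elliptic curve. Take $Z=\Gamma^k\times E^i$ with $i\ge1$, and let $f$ be the projection from $X=Z\times\PP^\delta$, so that $\delta(f)=\delta$. Cover each $E$ by multiplication by $d$, and each $\Gamma$ by a curve $\Gamma'$ of injectivity radius at least $d$. Then $r$ is comparable to $d$. For $p+q=k$ we have $h^{p,q}(Y)\ge g(\Gamma')^k$. So $h^{p,q}(Y)/\deg\varphi$ is at least a fixed multiple of $r^{-2i}$, and $i=|n-k|-\delta$.

With $\delta=0$ and $\Gamma'$ of large degree, both $t(Y)$ and $\eps(Y)$ are comparable to $d^2$. Thus the exponent in Conjecture \ref{conj} could not be improved. For $j=1$, the best possible exponent in Theorem \ref{main1} lies between $1/(n+1)$ and $1$.
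\end{ex}

\section{Appendix: Irregularity and Seshadri Constants}

For $1$-forms, the K\"unneth class of Section \ref{seccurves} is a divisor class. This allows us to replace Hodge norms by degrees of vector bundles on a curve.

\begin{proof}[Proof of Theorem \ref{main3}]
Put $q=h^{1,0}(Y)$, and fix a rational number $0<c<\eps$. Let $S\subset Y$ be a smooth complete intersection curve through a very general point $x$, of class $eL^{n-1}$. Choose a basis $\alpha_1,\dots,\alpha_q$ of $H^{1,0}(Y)$ with $\int i\alpha_k\bar\alpha_lL^{n-1}=\delta_{kl}$. On $S\times Y$, set
\[
\kappa=i\sum_k(\alpha_k\otimes\bar\alpha_k-\bar\alpha_k\otimes\alpha_k).
\]
This is the tensor dual to the rational symplectic form $\int uu'L^{n-1}$ on $H^1(Y)$. It is therefore a rational $(1,1)$-class. We have
\[
\kappa\cdot\Delta_S=2qe,\qquad\kappa^2\cdot L_2^{n-1}=-2qe,\qquad\kappa\cdot L_2^n=0,\qquad\kappa^3=0.
\]
For rational $s$, the $\Q$-divisor $D=L_2+s\kappa$ thus satisfies
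\[
D^{n+1}=-n(n+1)s^2qe,\qquad D\cdot\Delta_S=e(L^n+2sq).
\]
Moreover, $D$ is numerically $L$ on the fibers over $S$, and it has degree zero on each curve $S\times\{y\}$.

For large and divisible $m$, consider the evaluation map of vector bundles on $S$:
\[
V_m=\pr_{1*}\sO(mD)\longrightarrow J_m=\pr_{1*}\big(\sO(mD)/I_{\Delta_S}^{cm}(mD)\big).
\]
It is surjective at $x$, by Kodaira vanishing on the blow-up of $Y$ at $x$. So its image has degree at most $\deg J_m$. Evaluation at finitely many general points of $Y$ embeds $V_m$ in a direct sum of line bundles of degree zero. So its kernel has degree at most zero. Hence $\deg V_m\le\deg J_m$.

Compute $\deg V_m$ by Riemann--Roch, and $\deg J_m$ from the graded pieces $S^i\Omega_Y|_S\otimes\sO(mD)|_{\Delta_S}$ for $i<cm$. Comparing the coefficients of $m^{n+1}$ gives
\[
D^{n+1}\;\le\;(n+1)c^n\,(D\cdot\Delta_S)+c^{n+1}(K_Y\cdot S).
\]
For $s=-c^n/n$ this reads
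\[
\frac{n+1}{n}\,c^{2n}q\;\le\;(n+1)c^nL^n+c^{n+1}K_Y\cdot L^{n-1}.
\]
Letting $c\to\eps$ proves the inequality. For a curve of genus $g$ we have $\eps=\deg L$, and both sides equal $g$.
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds for $p+q\le1$ and for $p+q\ge2n-1$. In particular, it holds for all surfaces.
\end{cor}

\begin{proof}
We may assume that $Y$ is connected. The numbers $H^n$ and $K_Y\cdot H^{n-1}$ are fixed multiples of $\deg\varphi$. The Seshadri constant at a very general point is at least $\eps(Y)$, and $\eps(Y)\ge\eps(X)>0$. So Theorem \ref{main3} gives the case $p+q=1$. The case $p+q=0$ is the inequality $\eps(Y)^n\le H^n$. Serre duality gives the complementary degrees, and the case $p+q=n$ is the trivial bound.
\end{proof}

\end{document}
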